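\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{paragr}[thm]{}

\newcommand{\cat}{\mathcal{C}\mathit{at}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\sHom}{\operatorname{\underline{\mathsf{Hom}}}}
\newcommand{\Hot}{\operatorname{\mathsf{Hot}}}
\newcommand{\Int}{{\textstyle\int}}
\newcommand{\smp}[1]{\varDelta_{#1}}
\newcommand{\D}{\mathcal{D}}

\title{Smooth functors, fibrations, and categories of liftings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Maltsiniotis's characterization of the smooth functors attached to a right asphericity structure, and of the resulting description of fibrations. Both follow from one formula for the slices of a fiber product. A second formula for slices gives his theorem on homotopical Kan extensions.
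\end{abstract}

\maketitle

\section*{Introduction}

Smooth functors were introduced by Grothendieck~\cite{PS} as counterparts of smooth morphisms of schemes: they are functors for which a base change theorem holds. His theory, presented in~\cite{Ast}, depends on a class of weak equivalences in the category $\cat$ of small categories, called a basic localizer. Maltsiniotis~\cite{M} found that a class of objects is enough, and that fibered categories then become a special case.
\medbreak

Suppose that certain small categories are declared \emph{aspheric}, and call a functor $X\to Y$ \emph{aspheric} when all its slices $X/y$ are. These categories form a \emph{right asphericity structure} if two axioms hold.
\begin{itemize}
\item[As1] A small category with a final object is aspheric.
\item[As2] An aspheric functor with aspheric target has aspheric source.
\end{itemize}
The categories with a final object form the \emph{minimal} such structure. Given a functor $u:A\to B$ in $\cat$, any two functors $B''\to B'\to B$ determine a diagram
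\[
\D\ =\quad
\vcenter{\xymatrix{
A''\ar[r]^{v}\ar[d]_{u''}&A'\ar[r]\ar[d]^{u'}&A\ar[d]^{u}\\
B''\ar[r]_{w}&B'\ar[r]&B
}}
\]
in which both squares are cartesian. The main results of~\cite{M} concern these diagrams.

\begin{thmA}[{\cite[3.13 and 4.4]{M}}]
For any right asphericity structure, the following properties of $u$ are equivalent:
\begin{itemize}
\item[(a)] $u$ is \emph{smooth}: in every diagram $\D$ with $w$ aspheric, $v$ is aspheric;
\item[(b)] $v$ is aspheric in every diagram $\D$ where $w$ has a right adjoint;
\item[(c)] $v$ is aspheric in every diagram $\D$ where $B''$ has a final object and $w$ is the inclusion that adjoins a new final object to $B''$;
\item[(d)] in every diagram $\D$, the functor $A''/a'\to B''/u'(a')$ is aspheric for each object $a'$ of $A'$;
\item[(e)] in every diagram $\D$, the base change morphism $v_!\,u''^*\to u'^*w_!$ of~\ref{basechange} has aspheric components.
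\end{itemize}
\end{thmA}

\begin{thmB}[{\cite[3.15]{M}}]
The following properties of $u$ are equivalent:
\begin{itemize}
\item[(i)] $u$ is a fibration;
\item[(ii)] $u$ is smooth for the minimal structure;
\item[(iii)] $v$ has a right adjoint in every diagram $\D$ where $w$ has one;
\item[(iv)] $v$ has a right adjoint in every diagram $\D$ where $w$ is the inclusion of $\smp1=\{0\to1\}$ in $\smp2=\{0\to1\to2\}$.
\end{itemize}
\end{thmB}

In~\cite{M}, the central implication (c)~$\Rightarrow$~(d) is reduced by base change to a comparison between an iterated slice and a slice in an auxiliary diagram of cartesian squares. That comparison~\cite[3.12]{M} is left to the reader. Theorem~B is proved independently of Theorem~A, with a separate computation in each direction. We know of no other proof of these theorems in full.
\medbreak

Here we replace the diagrams $\D$ by the categories
\[
L_aC=C\times_{B/u(a)}A/a .
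\]
Every slice of $v$ has this form, and every such category is a slice of some $v$. Once this is noted, condition (c) says that $L_aC$ is aspheric whenever $C$ has a final object. The comparison of~\cite[3.12]{M} gives way to the identity $(L_aC)/c=L_a(C/c)$, and no stability under base change is needed, whether for the conditions of Theorem~A or for fibrations. Theorem~B comes from the same criterion, because a hypercartesian arrow supplies a final object of $L_aC$.
\medbreak

The first section fixes notation. The second proves the equivalence of (a)--(d) and Theorem~B, and the third adds condition~(e). The fourth is not needed for Theorems A and~B. It proves the two other theorems of~\cite{M}, by which $w_!$ is a homotopical Kan extension. There we show that a functor $X\to\Int F$ is aspheric exactly when its transpose is. This replaces the auxiliary cofibered category of~\cite[2.6]{M}, the results on precofibrations applied to it, and the separate treatment of the unit and the counit in~\cite[2.7]{M}. No result of~\cite{M} is assumed anywhere.
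\medbreak

Several ingredients are borrowed. Adjoining a final object, the step (d)~$\Rightarrow$~(a), the argument of the third section, and the remark that a final object over $\smp1$ must lie over~$1$ all come from~\cite{M}. Studying $u$ through the functors $A/a\to B/u(a)$ goes back to Gray for fibrations (\cite{Gray}; see~\cite[Theorem 2.2.2]{LR}) and to Grothendieck for basic localizers (see~\cite[\S3.2]{Ast}). The formula of Lemma~\ref{key}\,(1) is elementary and known: it occurs in the proof of~\cite[3.9]{M}, and Gei\ss\ recently used it for $\infty$-categories to pull back coinitial functors~\cite[proof of Proposition 2.2]{Gei}. Our contribution is to derive both theorems from it. Another proof of the single implication (i)~$\Rightarrow$~(iii), through a comma category, can be found in~\cite[Lemma 2.1]{Br}.

\section{Slices and cones}

\begin{paragr}\label{slices}
Fiber products of categories are strict. The \emph{slice} of a functor $f:X\to Y$ at an object $y$ is $X/y=X\times_Y(Y/y)$; its objects are the pairs $(x,\,p:f(x)\to y)$. We use the standard fact that $f$ has a right adjoint if and only if each $X/y$ has a final object~\cite[IV.1]{ML}. By As1, such a functor is aspheric for every right asphericity structure. This applies to isomorphisms, so by As2 a category isomorphic to an aspheric one is aspheric.

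If $y$ is final in $Y$, then $X/y\simeq X$. Hence the categories with a final object do satisfy As2. The aspheric functors of this minimal structure are those with a right adjoint.
\end{paragr}

\begin{paragr}\label{cones}
The \emph{cone} $C^*$ of a category $C$ is obtained by adjoining a new final object~$\infty$. Thus $\smp1^*=\smp2$. The slices of the inclusion $C\to C^*$ are the categories $C/c$, for $c$ in $C$, and $C/\infty=C$. So the inclusion has a right adjoint whenever $C$ has a final object.

A functor $C\to B/b$ is a functor $C\to B$ with a cocone of vertex $b$, that is, a functor $C^*\to B$ sending $\infty$ to $b$. It is recovered from the latter as the induced functor $C=C/\infty\to B/b$.
\end{paragr}

\section{Smooth functors and fibrations}

\noindent
\emph{From now on, a right asphericity structure and a functor $u:A\to B$ in $\cat$ are given.}

\begin{definition}
For an object $a$ of $A$, let $u_a:A/a\to B/u(a)$ be the functor induced by $u$. The \emph{category of liftings} of a small category $C$ over $B/u(a)$ is
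\[
L_aC=C\times_{B/u(a)}A/a .
\]
Its objects are the pairs $(c,f)$, where $c$ is an object of $C$ and $f$ is an arrow with target $a$ lifting the arrow of $B$ assigned to $c$.
\end{definition}

\begin{lemma}\label{key}
\emph{(1)} In a diagram $\D$, let $a'=(b',a)$ be an object of $A'=B'\times_BA$. Then
\[
A''/a'\simeq L_a(B''/b')\qquad\text{over }B''/b'.
\]

\emph{(2)} Every category $L_aC$ is isomorphic to a slice of $v$ in a diagram $\D$ where $w$ is the inclusion $C\to C^*$.
\end{lemma}

\begin{proof}
An arrow of $A'$ with target $a'$ is a pair of arrows, with targets $b'$ and $a$, having the same image in $B$. Commutative triangles are described in the same way, so
\[
A'/a'\simeq(B'/b')\times_{B/u(a)}A/a .
\]
Since $A''=B''\times_{B'}A'$, applying $B''\times_{B'}-$ to both sides gives (1). For (2), take the functor $C^*\to B$ of~\ref{cones} and apply (1) to $a'=(\infty,a)$.
\end{proof}

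\begin{thm}\label{main}
Each of the conditions \emph{(a)--(d)} of Theorem~A is equivalent to:
\begin{itemize}
\item[(L)] $L_aC$ is aspheric for every object $a$ of $A$ and every small category $C$ over $B/u(a)$ that has a final object.
\end{itemize}
\end{thm}

\begin{proof}
We have (a)~$\Rightarrow$~(b) by~\ref{slices}, (b)~$\Rightarrow$~(c) by~\ref{cones}, and (c)~$\Rightarrow$~(L) by Lemma~\ref{key}\,(2).

(L)~$\Rightarrow$~(d). Let $C$ be any small category over $B/u(a)$. The slices of the projection $L_aC\to C$ are
\[
(L_aC)/c=(C/c)\times_CL_aC\simeq L_a(C/c).
\]
They are aspheric by (L), since $C/c$ has a final object. So the projection is aspheric. For $C=B''/b'$ this is (d), by Lemma~\ref{key}\,(1).

(d)~$\Rightarrow$~(a). If $w$ is aspheric, the aspheric functor $A''/a'\to B''/u'(a')$ has aspheric target. By As2, each $A''/a'$ is aspheric.
\end{proof}

\begin{paragr}\label{fib}
Regard the arrows of $A$ with target $a$ as objects of $A/a$. Such an arrow $k$ is \emph{hypercartesian} if, for every object $f$ of $A/a$, each arrow $u_a(f)\to u_a(k)$ has exactly one lifting $f\to k$. We use the usual definition of a \emph{fibration}: for each $a$, every object of $B/u(a)$ is the image under $u_a$ of a hypercartesian arrow.
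\end{paragr}

\begin{proof}[Proof of Theorem B]
We have (ii)~$\Rightarrow$~(iii) by~\ref{slices} and (iii)~$\Rightarrow$~(iv) by~\ref{cones}.

(i)~$\Rightarrow$~(ii). We check (L) for the minimal structure. Let $t$ be final in $C$, and let $k$ be a hypercartesian lifting of its image in $B/u(a)$. An arrow $(c,f)\to(t,k)$ of $L_aC$ consists of the unique arrow $c\to t$ and a lifting $f\to k$ of its image. There is exactly one such lifting, so $(t,k)$ is final.

(iv)~$\Rightarrow$~(i). Fix $a$. An arrow $h$ of $B/u(a)$ makes $\smp1$ a category over $B/u(a)$; write $L(h)$ for the corresponding category $L_a\smp1$. By (iv) and Lemma~\ref{key}\,(2), every $L(h)$ has a final object.

Let $g$ be an object of $B/u(a)$ and $P$ the fiber of $u_a$ over $g$. As $L(1_g)=\smp1\times P$, the category $P$ has a final object $k$. Now let $h:g'\to g$ be arbitrary, and let $z$ be final in $L(h)$. Since $z$ receives an arrow from $(1,k)$, it lies in the full subcategory $\{1\}\times P$. Both $z$ and $(1,k)$ are final there, so they are isomorphic, and $(1,k)$ is final in $L(h)$. Hence for each $f$ over $g'$ there is exactly one arrow $(0,f)\to(1,k)$, that is, exactly one lifting $f\to k$ of $h$. So $k$ is hypercartesian.
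\end{proof}

\begin{cor}
A fibration is smooth for every right asphericity structure.
\end{cor}

\begin{proof}
By As1, condition (L) for the minimal structure implies (L) for any other.
\end{proof}

\begin{rem}
In~\cite{M}, $u$ is called \emph{weakly smooth} if the inclusion $A_b\to b\backslash A$ of each fiber is aspheric. The slice of this inclusion at $(a,\,g:b\to u(a))$ is the fiber of $u_a$ over $g$. So weak smoothness is the case of (L) where $C$ is a point. A final object of this fiber is by definition a cartesian lifting of $g$, which is why the weakly smooth functors of the minimal structure are the prefibrations.
\end{rem}

\section{Base change morphisms}

\begin{paragr}\label{groth}
The Grothendieck construction $\Int F$ of a functor $F:I\to\cat$ is the following category over $I$. Its objects are the pairs $(i,y)$ with $y$ in $F(i)$. An arrow $(i,y)\to(i',y')$ is a pair $(p:i\to i',\ q:F(p)(y)\to y')$, and
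\[
(p',q')\circ(p,q)=\bigl(p'p,\ q'\circ F(p')(q)\bigr).
\]
For $w:J\to I$ and $G:J\to\cat$, put
\[
w^*F=Fw,\qquad (w_!G)(i)=(\Int G)/i,
\]
the slice being that of $\Int G\to J\to I$. The description of objects and arrows shows that $\Int w^*F=J\times_I\Int F$.
\end{paragr}

\begin{paragr}\label{basechange}
Consider a diagram $\D$, a functor $F:B''\to\cat$ and an object $a'$ of $A'$. The projection $\Int u''^*F\to\Int F$ induces a functor
\[
\kappa_{F,a'}:\ (v_!\,u''^*F)(a')=(\Int u''^*F)/a'\longrightarrow(\Int F)/u'(a')=(u'^*w_!F)(a').
\]
These functors are the components of the \emph{base change morphism}.
\end{paragr}

\begin{prop}
Conditions \emph{(d)} and \emph{(e)} of Theorem~A are equivalent.
\end{prop}

\begin{proof}
We have $\Int u''^*F=A''\times_{B''}\Int F=A'\times_{B'}\Int F$. So $\kappa_{F,a'}$ is the functor in (d) for the diagram determined by $\Int F\to B'\to B$, and (d) implies (e). For the converse, take $F$ constant with value a point, so that $\Int F=B''$.
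\end{proof}

Together with Theorem~\ref{main}, this proves Theorem~A.

\section{Transposition and homotopical Kan extensions}

\begin{paragr}
Let $I$ be a small category. A morphism of $\cat/I$ is called aspheric if its underlying functor is, and a morphism of the functor category $\sHom(I,\cat)$ if all its components are. Inverting these morphisms gives categories $\mathsf H(I)$ and $\Hot(I)$ respectively. We compare them by means of $\Int$ and of
\[
\Theta_I:\cat/I\longrightarrow\sHom(I,\cat),\qquad X\longmapsto(i\mapsto X/i).
\]
The next lemma, and the adjunction in the one after it, are in~\cite[1.10, 1.11, 2.5]{M}; we include their proofs. The last assertion of Lemma~\ref{transp} is modelled on Quillen's criterion for an adjunction to induce an equivalence of homotopy categories~\cite[I.4]{Qu}.
\end{paragr}

\begin{lemma}\label{comp}
A morphism $f:X\to Y$ of $\cat/I$ is aspheric if and only if $\Theta_If$ is. A composite of aspheric functors is aspheric.
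\end{lemma}

\begin{proof}
The slice of $X/i\to Y/i$ at $(y,p)$ is isomorphic to $X/y$, and every object $y$ occurs for some $i$ and $p$. This gives the first assertion. If $f$ and $Y\to I$ are aspheric, it follows that $X/i\to Y/i$ is aspheric with aspheric target. By As2, $X\to I$ is aspheric.
\end{proof}

\begin{lemma}\label{transp}
The functor $\Theta_I$ is left adjoint to $\Int$. If $\varphi:X\to\Int F$ and $\psi:\Theta_IX\to F$ are transposes, the slices of $\varphi$ and of the functors $\psi_i:X/i\to F(i)$ satisfy
\[
X/(i,y)\simeq(X/i)/y .
\]
In particular, $\varphi$ is aspheric if and only if $\psi$ is.
\end{lemma}

\begin{proof}
Let $\pi:X\to I$ be the structure functor. A functor $\varphi:X\to\Int F$ over $I$ consists of objects $\varphi_x$ of $F(\pi x)$ and of arrows $\varphi_f:F(\pi f)(\varphi_x)\to\varphi_{x'}$, for $f:x\to x'$, such that $\varphi_{1_x}=1$ and $\varphi_{f'f}=\varphi_{f'}\circ F(\pi f')(\varphi_f)$. By these relations,
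\[
\psi_i(x,p)=F(p)(\varphi_x),\qquad
\psi_i\bigl(f:(x,p)\to(x',p')\bigr)=F(p')(\varphi_f)
\]
defines functors $\psi_i$, natural in $i$. Conversely, naturality forces any $\psi$ to have this form, with
\[
\varphi_x=\psi_{\pi x}(x,1),\qquad
\varphi_f=\psi_{\pi x'}\bigl(f:(x,\pi f)\to(x',1)\bigr),
\]
and the two relations hold because the $\psi_i$ are functors. This bijection is natural in $X$ and $F$.

Both $X/(i,y)$ and $(X/i)/y$ have as objects the triples
\[
\bigl(x,\ p:\pi x\to i,\ q:F(p)(\varphi_x)\to y\bigr).
\]
In both, an arrow to $(x',p',q')$ is an arrow $f:x\to x'$ such that $p=p'\circ\pi f$ and $q=q'\circ F(p')(\varphi_f)$.
\end{proof}

\begin{thm}[{\cite[2.7 and 2.9]{M}}]
The functors $\Theta_I$ and $\Int$ preserve aspheric morphisms and induce quasi-inverse equivalences between $\mathsf H(I)$ and $\Hot(I)$. For every $w:J\to I$ in $\cat$, the functor $w_!$ induces a left adjoint of $w^*:\Hot(I)\to\Hot(J)$.
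\end{thm}

\begin{proof}
The unit $\eta$ and the counit $\varepsilon$ are transposes of identities, so they are aspheric by Lemma~\ref{transp}. If $\alpha:F\to F'$ is aspheric, so is $\alpha\varepsilon_F$ by Lemma~\ref{comp}, and hence so is its transpose $\Int\alpha$. The functor $\Theta_I$ preserves aspheric morphisms by Lemma~\ref{comp}. Both functors therefore pass to the localizations, where $\eta$ and $\varepsilon$ become invertible.

Regard a category $X$ over $J$ as lying over $I$ through $w$. Lemma~\ref{transp} and~\ref{groth} give
\[
\Hom(\Theta_IX,F)\simeq\Hom_{\cat/I}(X,\Int F)\simeq\Hom_{\cat/J}(X,\Int w^*F).
\]
The adjoint functors $X\mapsto\Theta_IX$ and $F\mapsto\Int w^*F$ preserve aspheric morphisms. So they pass to the localizations with their unit and counit, and remain adjoint. Taking $X=\Int G$ and using the first assertion for $J$, we obtain natural bijections
\[
\Hom_{\Hot(I)}(w_!G,F)\simeq\Hom_{\mathsf H(J)}(\Int G,\Int w^*F)\simeq\Hom_{\Hot(J)}(G,w^*F).\qedhere
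\]
\end{proof}

\end{document}
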